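\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}

\newcommand{\g}{\mathfrak g}
\newcommand{\ce}{\mathfrak c}
\newcommand{\z}{\mathfrak z}
\newcommand{\es}{\mathfrak s}
\newcommand{\N}{\mathcal N}
\newcommand{\ca}{\mathcal A}
\newcommand{\ck}{\mathcal K}
\newcommand{\bbk}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On Kostant--Weierstrass sections of $\theta$-groups over arbitrary fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
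\maketitle

\section*{Introduction}

We determine when one of Vinberg's $\theta$-groups \cite{Vi} has a Kostant--Weierstrass section defined over the ground field. The main tools are formal arcs in the quotient variety and Kempf's theory of instability \cite{Ke}.

Let $K$ be any field of characteristic zero and $\bbk$ its algebraic closure. Fix a semisimple Lie algebra $\g$ over $K$ with a periodic grading $\g=\bigoplus_{i\in\Z_m}\g_i$. Over $\bbk$, the grading comes from an automorphism $\theta$. We write $\Phi$ for the Killing form, $\z(x)$ for the centraliser of $x$ in $\g$, $G$ for the simply connected $K$-group with Lie algebra $\g$, and $G_0$ for its connected subgroup with Lie algebra $\g_0$. The algebra $K[\g_1]^{G_0}$ is freely generated by homogeneous polynomials $F_1,\dots,F_r$, of degrees $d_1\le\dots\le d_r$. They define the quotient mapping $\pi:\g_1\to\A^r$. An affine subspace of $\g_1$ that $\pi$ maps isomorphically onto $\A^r$ is a \emph{Kostant--Weierstrass section}, or \emph{KW-section}.

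For $K=\bbk$, such sections were found by Kostant \cite{Ko} for $m=1$ and by Kostant and Rallis \cite{KR} for $m=2$, and Popov \cite{Po} conjectured that they always exist. Panyushev proved this when $\g_0$ is semisimple \cite{Pa1} and when the grading is \emph{N-regular}, i.e., $\g_1$ contains a regular nilpotent element $e$ of $\g$ \cite[\S3]{Pa2}. In the latter case the section is $e+\z(f)_1$, for a suitable $\mathfrak{sl}_2$-triple $\{e,h,f\}$. Levy \cite{L1,L2} and Reeder, Levy, Yu and Gross \cite{RLYG} then settled the conjecture, by classifying the gradings of positive rank and reducing each of them to Panyushev's theorem.

For $K\ne\bbk$ a section need not exist, as the invariant $x^2+y^2$ of $SO_2(\R)$ shows. Panyushev's construction still works if there is a regular nilpotent element in $\g_1(K)$; see \cite{Th,LR} for $\theta$-groups over non-closed fields and their arithmetic uses. For certain symmetric pairs, the existence of a section over the ground field is analysed in \cite{HL}. Our main result, Theorem~\ref{main}, treats all gradings and all $K$. It says that the following are equivalent:
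\begin{itemize}
\item $\g_1$ has a KW-section defined over $K$;
\item $\g_1$ has one of Panyushev's form $e+\z(f)_1$;
\item $\pi$ has a \emph{rational} section defined over $K$;
\item a Coxeter element of the little Weyl group is represented in a $K$-split torus of $G_0$.
\end{itemize}
The last condition is automatic if $G_0$ is split. For $K=\bbk$ we therefore recover the theorem of \cite{L1,L2,RLYG}, with a proof that uses no classification.

Section~1 recalls Vinberg's theory and defines Coxeter elements for arbitrary little Weyl groups. Section~2 contains three auxiliary results, and the main theorem is proved in Section~3. In Section~4 we show that a real $\theta$-group has a real KW-section if and only if $\pi:\g_1(\R)\to\R^r$ is onto. We also give a partial converse to Panyushev's theorem, and examples that mark the limits of these statements.

Section~5 concerns the `bad' components of the null-cone, those that meet no KW-section. Their existence was pointed out in \cite[\S4]{Pa2}. We characterise them by the repeated factors of irreducible invariants, and we bound the multiplicities of these factors by the coefficients of a highest root.

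\section{Vinberg's $\theta$-groups and Coxeter elements}

For a graded subspace $M\subset\g$, put $M_i=M\cap\g_i$. Let $\N_1$ be the variety of nilpotent elements of $\g_1$. In this section we work over $\bbk$. A \emph{Cartan subspace} $\ce\subset\g_1$ is a subspace that is maximal among the commutative subspaces consisting of semisimple elements. Let $N(\ce)$ and $Z(\ce)$ be its normaliser and centraliser in $G_0$. The \emph{little Weyl group} is $W=W(\ce)=N(\ce)/Z(\ce)$. We need the following results of \cite{Vi}.

\begin{thm}\label{vinberg}
\begin{itemize}
\item[\sf (i)] The Cartan subspaces form one $G_0$-orbit, and each semisimple element of $\g_1$ lies in one of them.
\item[\sf (ii)] $W$ is a finite reflection group, and restriction gives $\bbk[\g_1]^{G_0}\simeq\bbk[\ce]^W$. In particular, $\dim\ce=r$.
\item[\sf (iii)] The semisimple part of $x\in\g_1$ lies in $\g_1$ and has the same image under $\pi$ as $x$. The semisimple elements in a fibre of $\pi$ form its unique closed orbit.
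\item[\sf (iv)] Each fibre of $\pi$ has pure codimension $r$ and consists of finitely many orbits. As a set, $\pi^{-1}(0)=\N_1$.
\end{itemize}
\end{thm}

A vector $x\in\ce$ is \emph{regular} if its stabiliser in $W$ is trivial. This is equivalent to $D(\pi(x))\ne0$, where $D$ is the discriminant of $W$, a nonzero weighted homogeneous polynomial on $\A^r$. The next fact is known, cf.\ \cite{GL}; we include a short proof.

\begin{lem}\label{unique}
A regular vector $x\in\ce$ lies in no Cartan subspace other than $\ce$.
\end{lem}

\begin{proof}
Write $\z(x)=\mathfrak a\oplus\es$, where $\mathfrak a$ is the centre and $\es$ is semisimple. A Cartan subspace containing $x$ has the form $\mathfrak a_1\oplus\ce'$, with $\ce'$ a Cartan subspace of $\es_1$. It suffices to show that $\ce'=0$.

The little Weyl group of $\es$ embeds in the stabiliser of $x$, so it is trivial. If $\ce'\ne0$, there is therefore a nonzero linear invariant on $\es_1$, i.e., a nonzero $u\in\es_{-1}$ with $[\es_0,u]=0$. The nilpotent part $u'$ of $u$ commutes with $\es_0$, while $u'\in[\es_0,u']$ by the Jacobson--Morozov theorem. Hence $u$ is semisimple. For semisimple $u$ one has $\dim[\es,u]=m\dim[\es_0,u]$ by \cite[Prop.~2.1]{Pa2}. Thus $u$ is central in $\es$, which is absurd.
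\end{proof}

\noindent\textbf{Definition.}
For $w\in W$, let $\tau(w)$ be the set of $v\in\bbk^r$ for which there exist $n\ge1$, a primitive $n$th root of unity $\xi$, and $x(s)\in\ce\otimes\bbk[[s]]$ such that
\begin{equation}\label{tau}\tag{$*$}
x(\xi s)=w\cdot x(s),\qquad \pi(x(s))\equiv s^nv \pmod{s^{n+1}}.
\end{equation}
We call $w$ a \emph{Coxeter element} if $\tau(w)$ is Zariski dense in $\bbk^r$.

\smallskip
Informally, a Coxeter element is the monodromy of $\ce\to\ce/W$ along a generic arc through the origin. In \eqref{tau} we have $x(0)=0$, and $\pi(x(s))$ is a series in $s^n$. Substituting a power of $s$ for $s$, we may replace $n$ by any multiple. The set $\tau(w)$ does not change if the pair $(\ce,w)$ is conjugated by $G_0$.

Following Springer \cite{Sp}, an element of $W$ is called \emph{$d$-regular} if it has a regular eigenvector whose eigenvalue has order $d$.

\begin{prop}\label{cox}
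\begin{itemize}
\item[\sf (i)] Coxeter elements exist.
\item[\sf (ii)] Let $d=d_r$. If $W$ has $d$-regular elements, then these are exactly its Coxeter elements.
\end{itemize}
\end{prop}

\begin{proof}
(i) The mapping $\pi|_\ce$ is finite and onto, and its fibres are $W$-orbits. By Puiseux's theorem, for any $v$ the equation $\pi(x(s))=s^nv$ has a solution in $\ce\otimes\bbk[[s]]$ for some $n$. As $x(\xi s)$ is another solution, it equals $w\cdot x(s)$ for some $w$. Thus the finitely many sets $\tau(w)$ cover $\bbk^r$.

(ii) Let $E\subset\bbk^r$ be the coordinate subspace corresponding to the indices $i$ with $d_i=d$, and let $v\mapsto\bar v$ be the projection onto $E$. An eigenvector with eigenvalue of order $d$ is mapped by $\pi$ into $E$. Hence $D|_E\ne0$.

Let $w$ be a Coxeter element. Choose $v\in\tau(w)$ with $D(\bar v)\ne0$, and data \eqref{tau} with $n=jd$. Then $u(s)=s^{-j}x(s)$ satisfies $F_i(u(s))=s^{j(d-d_i)}(v_i+O(s))$. Therefore $u(s)$ has no pole and $\pi(u(0))=\bar v$. So $u(0)$ is regular, and $w\cdot u(0)=\xi^ju(0)$, where $\xi^j$ has order $d$.

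Conversely, let $w$ have a regular eigenvector with eigenvalue $\xi$ of order $d$. The $\xi$-eigenspace has dimension $\dim E$ by \cite[4.2]{Sp}, so $\pi$ maps it onto $E$. Given $v$ with $D(\bar v)\ne0$, choose $u_0$ in this eigenspace with $\pi(u_0)=\bar v$. Since $\pi|_\ce$ is \'etale at $u_0$, there is a unique series $u(s)$ with $u(0)=u_0$ and $F_i(u(s))=s^{d-d_i}v_i$ for all $i$. By uniqueness, $\xi w^{-1}u(\xi s)=u(s)$. Then $x(s)=su(s)$ satisfies \eqref{tau} with $n=d$, and $v\in\tau(w)$.
\end{proof}

In particular, for an irreducible Weyl group our definition gives the usual Coxeter elements.

\section{Auxiliary results on slices and arcs}

We return to the field $K$. Suppose $\g$ is graded by an abelian group and $e\ne0$ is a homogeneous nilpotent element of $\g(K)$. Then $e$ lies in an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ over $K$ with $h$ of degree zero and $f$ of degree opposite to that of $e$. Indeed, one starts with any triple, replaces $h$ by its component of degree zero, and applies Morozov's lemma. For $e\in\g_1$, such a triple is called \emph{adapted}. We also allow the zero triple.

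Given an adapted triple, put $\ca_e=e+\z(f)_1$. Let $\lambda$ be the cocharacter of $G_0$ with $d\lambda(1)=h$. The action $z*x=z^2\lambda(z)^{-1}x$ of $\mathbb G_m$ fixes $e$, preserves $\ca_e$, and has positive weights on $\z(f)_1$. It gives $F_i$ the weight $2d_i$. Since $\g_1=[\g_0,e]\oplus\z(f)_1$, the mapping $G_0\times\ca_e\to\g_1$ is smooth at $(1,e)$. By equivariance, it is smooth everywhere.

\begin{prop}\label{slice}
Suppose $\pi$ is smooth at $e\in\N_1(K)$.
\begin{itemize}
\item[\sf (i)] If $G_0{\cdot}e$ is open in $\N_1$, then $\ca_e$ is a KW-section.
\item[\sf (ii)] In any case, there is $e'\in\N_1(K)$ such that $\pi$ is smooth at $e'$ and $G_0{\cdot}e'$ is open in $\N_1$.
\end{itemize}
\end{prop}

\begin{proof}
As $d\pi_e$ vanishes on $[\g_0,e]$, the differentials at $e$ of the functions $F_i|_{\ca_e}$ are linearly independent. The grading of $K[\ca_e]$ is positive, so these functions are part of a system of free generators. Thus $\pi|_{\ca_e}$ is a projection $\A^r\times Z\to\A^r$, where $Z=\ca_e\cap\N_1$ is isomorphic over $K$ to an affine space. In case (i), $\dim\ca_e=r$ and $Z$ is a point.

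In general, $G_0\times Z\to\N_1$ is an open mapping. Hence $Z$ meets an orbit that is open in $\N_1$. The intersection is open in $Z$, so it contains a $K$-point $e'$. Finally, $\pi$ is smooth at all points of $\ca_e$.
\end{proof}

From now on, $S$ is a maximal $K$-split torus of $G_0$ and $X_*(S)$ is its lattice of cocharacters. The next lemma isolates the property of $\theta$-groups on which the main theorem depends. Its proof is the familiar description of the Voronoi cell of a root lattice \cite[Ch.~21]{CS}.

\begin{lem}\label{round}
For every $\eta\in X_*(S)\otimes\R$ there is $\mu\in X_*(S)$ such that $|\la\alpha,\eta-\mu\ra|\le1$ for all weights $\alpha$ of $S$ in $\g_1$.
\end{lem}

\begin{proof}
The Killing form induces a positive definite form $(\ ,\ )$ on $X_*(S)\otimes\R$. Let $\mu$ be a point of $X_*(S)$ nearest to $\eta$.

Let $\alpha\ne0$ be a weight of $\g_1$ and $e\in\g_1(K)$ a nonzero vector of that weight. Then $e$ is nilpotent. Include it in a triple $\{e,h,f\}$ that is homogeneous for the grading by $\Z_m\times X^*(S)$. The cocharacter $\lambda$ of $G_0$ attached to $h$ is defined over $K$ and commutes with $S$. By maximality of $S$, it belongs to $X_*(S)$. For $a\in\operatorname{Lie}S$ we have $\Phi(a,h)=\alpha(a)\Phi(e,f)$. Together with $\alpha(h)=2$, this yields
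\[
\la\alpha,\,\cdot\,\ra=2(\lambda,\,\cdot\,)/(\lambda,\lambda).
\]
The inequalities $\|\eta-\mu\|\le\|\eta-\mu\pm\lambda\|$ now say that $|\la\alpha,\eta-\mu\ra|\le1$.
\end{proof}

Put $\ck=K((t))$, and let $\val$ be the valuation with $\val t=1$. The following is a form of the root stack valuative criterion of \cite{BIS}, in which the ramification is carried by a split cocharacter. We give a direct proof, on the pattern of arguments of Langton \cite{La} and of Moy and Prasad \cite{MP}.

\begin{prop}\label{arc}
Let $X$ be an affine $G_0$-variety over $K$, and let $x\in X(\ck)$ be a point at which all elements of $K[X]^{G_0}$ take values in $K[[t]]$. Then there are $g\in G_0(\ck)$, $y\in X_*(S)$ and $n\ge1$ such that
\[
y(s)\,g\cdot x\in X(K[[s]]),\qquad\text{where } s^n=t.
\]
\end{prop}

\begin{proof}
Embedding $X$ as a closed subvariety of a $G_0$-module $U$, we may assume that $X=U$. Let $U=\bigoplus U_\alpha$ be the weight decomposition for $S$. For $u\in U(\ck)$ and $\eta\in X_*(S)\otimes\R$, put
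\[
\nu(u,\eta)=\min_\alpha\bigl(\val u_\alpha+\la\alpha,\eta\ra\bigr),\qquad \nu(u)=\sup_\eta\nu(u,\eta).
\]
Consider the rational polytope $\{(c_\alpha)\mid c_\alpha\ge0,\ \sum c_\alpha=1,\ \sum c_\alpha\alpha=0\}$. By linear programming duality, $\nu(u)$ is the minimum of $\sum c_\alpha\val u_\alpha$ over the face on which $c_\alpha=0$ whenever $u_\alpha=0$; it is $+\infty$ if this face is empty. Hence the finite values of $\nu$ have bounded denominators. Moreover, a finite supremum $\nu(u)$ is attained at a rational $\eta$.

It suffices to find $g$ with $\nu(gx)\ge0$. Suppose there is none. After moving $x$ by $G_0(\ck)$, we may assume that $\nu(gx)\le\nu(x)<0$ for all $g$. Write $\nu(x)=\nu(x,y/n)=j/n$ with $y\in X_*(S)$. Then
\[
y(s)x=s^j(u+O(s)),\qquad 0\ne u\in U(K),\quad j<0.
\]
A homogeneous invariant $p$ of degree $d>0$ satisfies $p(x)=s^{jd}(p(u)+O(s))$, so $p(u)=0$. Thus $0\in\overline{G_0{\cdot}u}$. Also, $y(\xi)u=\xi^ju$ whenever $\xi^n=1$. Let $A\subset S$ be the finite $K$-subgroup formed by these elements $y(\xi)$.

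By Kempf's theorem \cite[3.4, 3.5, 4.2]{Ke}, there is a parabolic $K$-subgroup $P\subset G_0$ with two properties. It contains the stabiliser of the line $\bbk u$, and each of its Levi $K$-subgroups has a central $K$-cocharacter $\lambda$ with $\lim_{z\to0}\lambda(z)u=0$. The group $A$ lies in $P$, and hence in a Levi $K$-subgroup of $P$ \cite{Mo}. So we can take $\lambda$ in $H=Z_{G_0}(A)^\circ$. Since $S$ is a maximal $K$-split torus of $H$, there is $b\in H(K)$ with $\lambda'=b\lambda b^{-1}\in X_*(S)$.

The element $g=y(s)^{-1}b\,y(s)$ is invariant under $s\mapsto\xi s$, so $g\in G_0(\ck)$. We have $y(s)gx=s^j(bu+O(s))$, and $\la\alpha,\lambda'\ra>0$ for all weights $\alpha$ that occur in $bu$. Therefore $\nu(gx,\,y/n+\varepsilon\lambda')>j/n$ for small $\varepsilon>0$. This contradicts the choice of $x$.
\end{proof}

\section{The existence of KW-sections}

\begin{thm}\label{main}
For a periodically graded semisimple Lie algebra over a field $K$ of characteristic zero, the following conditions are equivalent.
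\begin{itemize}
\item[\sf (i)] There is an adapted triple $\{e,h,f\}$ over $K$ such that $e+\z(f)_1$ is a KW-section.
\item[\sf (ii)] There is a KW-section defined over $K$.
\item[\sf (iii)] The mapping $\pi$ has a rational section defined over $K$.
\item[\sf (iv)] The vectors $v\in K^r$ such that $tv\in\pi(\g_1(\ck))$ are Zariski dense in $\A^r$.
\item[\sf (v)] Some element of $S(\bbk)$ normalises a Cartan subspace $\ce\subset\g_1(\bbk)$ and acts on it as a Coxeter element of $W(\ce)$.
\end{itemize}
\end{thm}

In (v), neither the element nor the subspace is required to be defined over $K$.

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are obvious. A rational section that is defined at $v\in K^r$ is also defined at $tv\in K(t)^r$, so (iii) implies (iv).

\smallskip
(iv)$\Rightarrow$(v). Choose $v$ as in (iv) such that $D(v)\ne0$ and $v\notin\tau(w)$ whenever $w$ is not a Coxeter element. Take $x\in\g_1(\ck)$ with $\pi(x)=tv$. By Theorem~\ref{vinberg}(iii), we may assume that $x$ is semisimple.

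Let $X$ be the variety of Cartan subspaces. It is a Galois-stable $G_0$-orbit in a Grassmannian, hence is defined over $K$. The centraliser $Z(\ce)$ of a Cartan subspace is the stabiliser of a generic point of $\ce$, whose orbit is closed. So $Z(\ce)$ and $N(\ce)$ are reductive, and $X$ is affine. Since $D(tv)\ne0$, Lemma~\ref{unique} shows that $x$ lies in a unique Cartan subspace $\ce_x$ over the algebraic closure of $\ck$. By uniqueness, $\ce_x\in X(\ck)$.

As $K[X]^{G_0}=K$, Proposition~\ref{arc} applies to $\ce_x$. It gives $g$, $y$ and $n$ such that
\[
\ce(s):=y(s)g\cdot\ce_x\in X(K[[s]]).
\]
Put $x(s)=y(s)g\cdot x$. Let $\xi$ be a primitive $n$th root of unity and $a=y(\xi)\in S(\bbk)$. Then $\ce(\xi s)=a\cdot\ce(s)$ and $x(\xi s)=a\cdot x(s)$. In particular, $a$ normalises the Cartan subspace $\ce:=\ce(0)$. Let $w$ be its image in $W(\ce)$.

The orbit mapping $G_0\to X$ is smooth, so $\ce(s)=u(s)\cdot\ce$ for some $u(s)\in G_0(\bbk[[s]])$ with $u(0)=1$. The element $x'(s)=u(s)^{-1}x(s)$ lies in $\ce\otimes\bbk((s))$ and satisfies $\pi(x'(s))=s^nv$. As $\pi|_\ce$ is finite, $x'(s)$ has no pole. Next, $u(\xi s)^{-1}a\,u(s)$ is a $\bbk[[s]]$-point of $N(\ce)$ whose value at $s=0$ is $a$. Since $W(\ce)$ is finite, it acts on $\ce$ as $w$. Therefore $x'(\xi s)=w\cdot x'(s)$, and $v\in\tau(w)$. By the choice of $v$, the element $w$ is a Coxeter element.

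\smallskip
(v)$\Rightarrow$(i). The image of $d\pi_e$ depends only on the orbit of $e$, and $\N_1$ consists of finitely many orbits. Hence there is a finite union $B$ of proper subspaces of $\bbk^r$ such that
\begin{equation}\label{B}\tag{$**$}
\text{if $e\in\N_1(\bbk)$ and $\operatorname{Im}d\pi_e\not\subset B$, then $\pi$ is smooth at $e$.}
\end{equation}

Let $a\in S(\bbk)\cap N(\ce)$ represent a Coxeter element $w$. Torsion points are dense in the diagonalisable group $S\cap N(\ce)$, so we may assume that $a$ has finite order. Choose $v\in\tau(w)\setminus B$ and data \eqref{tau} with $a^n=1$. Then $a=y(\xi)$ for some $y\in X_*(S)$. Put $t=s^n$ and $\eta=y/n$.

We untwist $x(s)$ as in the description of Cartan subalgebras of loop algebras in \cite{KL}. The element $y(s)^{-1}x(s)$ is invariant under $s\mapsto\xi s$, so it is a Laurent series in $t$. Take $\mu$ as in Lemma~\ref{round} and set
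\[
\gamma=\mu(t)\,y(s)^{-1}x(s)\in\g_1\bigl(\bbk((t))\bigr).
\]
Since $x(0)=0$, the components of $\gamma$ with respect to $S$ satisfy
\[
\val\gamma_\alpha>-\la\alpha,\eta-\mu\ra\ge-1.
\]
The valuation of a nonzero component is an integer. Hence $\val\gamma_\alpha\ge0$, and equality is possible only if $\la\alpha,\eta-\mu\ra>0$. Thus $\gamma=\gamma^{(0)}+t\gamma^{(1)}+\cdots$, where $\gamma^{(0)}$ is a $\bbk$-point of
\[
M=\bigoplus_{\la\alpha,\eta-\mu\ra>0}(\g_1)_\alpha .
\]
The subspace $M$ is defined over $K$ and is contained in $\N_1$.

We have $\pi(\gamma)=\pi(x(s))\equiv tv\pmod{t^2}$, so that $d\pi_{\gamma^{(0)}}(\gamma^{(1)})=v$. By \eqref{B}, $\pi$ is smooth at $\gamma^{(0)}$. The points of $M$ at which $\pi$ is smooth thus form a nonempty open subset. As $K$ is infinite, it contains a $K$-point. Now (i) follows from Proposition~\ref{slice}.
\end{proof}

\begin{cor}\label{split}
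\begin{itemize}
\item[\sf (i)] If $G_0$ is split over $K$, then there is a KW-section defined over $K$.
\item[\sf (ii)] Suppose $G_0$ has the same split rank over $K$ and over an algebraic extension $K'$. If there is a KW-section over $K'$, then there is one over $K$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Take a Coxeter element and a representative of it in $N(\ce)$. The semisimple part of the representative is again a representative, because $W$ is finite. It is conjugate to an element of the maximal torus $S$ of the connected group $G_0$. Hence condition (v) holds.

(ii) Condition (v) is the same for both fields.
\end{proof}

The criterion often takes a simpler form. The hypothesis below holds, for instance, if $r=1$ or if $W$ is an irreducible Weyl group.

\begin{cor}
Suppose the degree $d=d_r$ occurs only once and $W$ has $d$-regular elements. Then there is a KW-section over $K$ if and only if some element of $S(\bbk)$ has a non-nilpotent eigenvector in $\g_1(\bbk)$ with eigenvalue of order $d$.
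\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{main} and Proposition~\ref{cox}(ii). Conversely, let $x$ be such an eigenvector of $a\in S(\bbk)$. Passing to the semisimple part, we may assume that $x$ lies in a Cartan subspace $\ce$. Then $\pi(x)$ is a nonzero point of the last coordinate axis, on which $D$ restricts to a nonzero monomial. So $x$ is regular, and $a$ normalises $\ce$ by Lemma~\ref{unique}. By Proposition~\ref{cox}(ii), it acts on $\ce$ as a Coxeter element.
\end{proof}

\section{Applications and examples}

A KW-section over $K$ makes $\pi$ surjective on $K$-points. Over the reals, the failure of surjectivity is the only obstruction.

\begin{thm}\label{real}
For $K=\R$, the following conditions are equivalent.
\begin{itemize}
\item[\sf (i)] There is a real KW-section.
\item[\sf (ii)] $\pi(\g_1(\R))=\R^r$.
\item[\sf (iii)] $\pi(\g_1(\R))$ is dense in $\R^r$ in the usual topology.
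\end{itemize}
\end{thm}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs proof. We use Scheiderer's Hasse principle \cite{Sch}. It says that, over a perfect field $L$ with $\operatorname{cd}L(\sqrt{-1})\le1$, a homogeneous space of a connected linear group has an $L$-point provided it has a point over every real closure of $L$. By Tsen's theorem, this applies to $L=\R(t)$.

The set $\pi(\g_1(\R))$ is semialgebraic and dense. So it contains $\{b\mid p(b)\ne0\}$ for some nonzero real polynomial $p$. By the Tarski--Seidenberg principle, the same inclusion holds over every real closed field containing $\R$.

Take $v\in\R^r$ with $p(v)\ne0$, and let $Y$ be the closed orbit in $\pi^{-1}(tv)$. It is a homogeneous space of $G_0$ defined over $L$. Since $p(tv)\ne0$, the fibre $\pi^{-1}(tv)$ has a point over each real closure of $L$, and the semisimple part of this point lies in $Y$. Hence $Y(L)\ne\varnothing$. Thus condition (iv) of Theorem~\ref{main} holds.
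\end{proof}

In the following situation, Panyushev's hypothesis is necessary even for a rational section.

\begin{prop}\label{converse}
Suppose $\g$ is absolutely simple and its Coxeter number $\mathsf h$ is one of the degrees $d_i$. Then $\pi$ has a rational section over $K$ if and only if $\g_1(K)$ contains a regular nilpotent element of $\g$.
\end{prop}

\begin{proof}
Sufficiency is the theorem of \cite[\S3]{Pa2}, applied to an adapted triple over $K$. Conversely, Theorem~\ref{main} gives a KW-section $e+\z(f)_1$ over $K$. The weights of the $*$-action on it are the numbers $2d_i$. Hence $\pm2(\mathsf h-1)$ are eigenvalues of $\ad h$. The labels of the weighted Dynkin diagram of $e$ are at most $2$, and the highest root has height $\mathsf h-1$. So all labels equal $2$, and $e$ is regular.
\end{proof}

By \cite[\S3]{Pa2}, the hypothesis holds if $\theta$ is inner and N-regular over $\bbk$ and $m$ divides $\mathsf h$. For $m=1$, one gets the classical condition that $G$ be quasi-split.

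\begin{exs}
1. Let $\mathbb G_m$ act on $K^2$ with weights $3$ and $-2$. The quotient mapping is $(x,y)\mapsto x^2y^3$, and each fibre consists of finitely many orbits. There is a rational section $b\mapsto(b^{-1},b)$. There is no KW-section, because the zero fibre has no reduced component. So the implication (iii)$\Rightarrow$(ii) of Theorem~\ref{main} fails for representations that closely resemble $\theta$-groups.

\smallskip
2. Over $\bbk$, a grading is N-regular whenever $\g_1$ contains a regular semisimple element of $\g$ with finite stabiliser in $G_0$ \cite[\S4]{Pa2}. Even for these gradings, a KW-section over $K$ does not force N-regularity over $K$.

Let $n=2k+1\ge3$. Give $\mathbb C^{2n}$ a basis $u_i$ ($i\in\Z_{2n}$) with $(u_i,u_j)=\delta_{i+j,0}$ and $\deg u_i=i$. This grades $\mathfrak{so}_{2n}$ by $\Z_{2n}$. An element $x\in\g_1$ is given by $xu_i=x_iu_{i+1}$, with $x_{-1-i}=-x_i$. The group $G_0$ is a torus of dimension $n-1$, and the basic invariant is $x_0x_1\cdots x_{n-1}$. A generic $x$ is regular semisimple and has finite stabiliser.

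The antilinear involution $u_i\mapsto u_{i+n}$ defines a graded real form, on which $x_{i+n}=\bar x_i$. Here $x_k$ is purely imaginary, and the invariant is proportional to $x_k|x_0\cdots x_{k-1}|^2$. So the equations $x_0=\dots=x_{k-1}=1$ define a real KW-section. On the other hand, a real nilpotent $x$ has $x_i=x_{i+n}=0$ for some $i$. Hence $x^n=0$, and $x$ is not regular. In particular, the hypothesis on $\mathsf h$ cannot be omitted from Proposition~\ref{converse}.

\smallskip
3. Let $U=U_0\oplus U_1\oplus U_2\oplus U_3$ be a $\Z_4$-graded quadratic space over $\Q$. Assume that $U_1$, $U_3$ are dual isotropic lines and that $U_0$, $U_2$ carry nondegenerate ternary forms $q_0$, $q_2$. For $\g=\mathfrak{so}(U)$ we have $\g_1\simeq U_0\oplus U_2$, with basic invariant $q_0(x)q_2(y)$. By Proposition~\ref{slice}, there is a KW-section over a given field exactly when $q_0$ or $q_2$ is isotropic over it.

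Take $q_0$ anisotropic precisely at the places $2,3$, and $q_2$ precisely at $5,7$. Then KW-sections exist over all completions of $\Q$, but not over $\Q$. Each form misses only one square class at each of its two places, so weak approximation and the Hasse--Minkowski theorem give $\pi(\g_1(\Q))=\Q$. Thus Theorem~\ref{real} does not extend to $\Q$.
\end{exs}

\section{Degrees of little Weyl groups and bad components}

Here $K=\bbk$, except in the last corollary. Call an irreducible component $C$ of $\N_1$ \emph{good} if some KW-section meets it, and \emph{bad} otherwise. Let $e$ lie in the dense orbit of $C$, and include it in an adapted triple. By Proposition~\ref{slice}, $C$ is good if and only if $\pi$ is smooth at $e$. Write the eigenvalues of $\ad h$ on $\z(f)_1$ as $2-2\delta_i(C)$, where $\delta_1(C)\le\dots\le\delta_r(C)$.

Let $p$ be an irreducible polynomial on $\A^r$, and let $p\circ\pi=q_1^{a_1}\cdots q_l^{a_l}$ be the factorisation into distinct primes of $\bbk[\g_1]$. If $a_j>1$, we call $\{q_j=0\}$ a \emph{multiple divisor} of multiplicity $a_j$. Each $q_j$ is a semi-invariant, since $G_0$ is connected. Part (iii) below reduces smoothness to a question in codimension one; for semisimple groups this idea is due to Panyushev \cite{Pa1} and Knop \cite{Kn}.

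\begin{prop}\label{bad}
\begin{itemize}
\item[\sf (i)] The multiplicity of $C$ in the scheme $\pi^{-1}(0)$ is $\prod_i d_i/\delta_i(C)$.
\item[\sf (ii)] We have $\delta_i(C)\le d_i$, with equality for all $i$ if and only if $C$ is good. Hence the degrees of $W$ are $d_i=\max_C\delta_i(C)$.
\item[\sf (iii)] $C$ is bad if and only if it lies in a multiple divisor.
\end{itemize}
\end{prop}

\begin{proof}
Let $\varphi=\pi|_{\ca_e}$. By transversality, $e$ is isolated in $\varphi^{-1}(0)$. The $*$-action then shows that $\varphi^{-1}(0)=\{e\}$ and that $\varphi$ is finite. This mapping is given by $r$ functions of weights $2d_i$ in $r$ variables of weights $2\delta_i(C)$. So its zero fibre has length $\prod d_i/\delta_i(C)$. As $G_0\times\ca_e\to\g_1$ is smooth, (i) follows.

If $\delta_i(C)>d_i$, then the restrictions of $F_1,\dots,F_i$ involve only $i-1$ variables, which is impossible for finite $\varphi$. Equality for all $i$ means that $\varphi$ is an isomorphism. A good component exists by Corollary~\ref{split}. This proves (ii).

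Near a point where $\pi$ is smooth, the divisor of $p\circ\pi$ is reduced for every irreducible $p$. So a good component lies in no multiple divisor. If $C$ is bad, then the Jacobian of $\varphi$ vanishes on an irreducible hypersurface $R\ni e$ in $\ca_e$. The image $\varphi(R)$ is an irreducible hypersurface $\{p=0\}$. Since $\varphi$ is ramified along $R$ and the characteristic is zero, $p\circ\varphi$ vanishes on $R$ to order at least $2$. By smoothness of $G_0\times\ca_e\to\g_1$, the set $R$ lies in a multiple divisor. This divisor is $G_0$-stable, so it contains $C$.
\end{proof}

Suppose $\g$ is simple. Now $S$ is a maximal torus of $G_0$, and its nonzero weights in $\g$ form an irreducible root system $\Sigma$; see \cite[\S2]{RLYG}. For inner $\theta$, this is the root system of $\g$. For outer $\theta$ in types ${}^2\!A_{2n}$, ${}^2\!A_{2n-1}$, ${}^2\!D_{n+1}$, ${}^2\!E_6$, ${}^3\!D_4$, it has type $BC_n$, $C_n$, $B_n$, $F_4$, $G_2$, respectively. For stable exceptional gradings of rank one, the factorisations of the basic invariant are used case by case in \cite{Xu}. The following bound holds for all gradings.

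\begin{thm}\label{six}
If $\g$ is simple, then the multiplicity of any multiple divisor divides a coefficient of the highest root of $\Sigma$. In particular, it is at most $6$.
\end{thm}

\begin{proof}
Let $p\circ\pi=q_1^{a_1}\cdots q_l^{a_l}$ with $a_1>1$. Consider the affine $G_0$-variety $X=\{q_2\cdots q_l\ne0\}\subset\g_1$. We claim that $\bbk[X]^{G_0}=\bbk[\g_1]^{G_0}$. An invariant on $X$ has the form $(p'/p^N)\circ\pi$ for a polynomial $p'$; take $N\ge0$ minimal. If $N>0$, then $p'$ vanishes on $\pi(\{q_1=0\})$. This set is dense in $\{p=0\}$ by Theorem~\ref{vinberg}(iv). So $p$ divides $p'$, contrary to minimality, and the claim follows.

Choose $b\in\bbk[[t]]^r$ with $\val p(b)=1$. A KW-section lifts $b$ to a point $x\in X(\ck)$. By Proposition~\ref{arc}, after moving $x$ by $G_0(\ck)$ we have $y(s)x\in X(\bbk[[s]])$, with $s^n=t$. Let $\chi_j$ be the character of $S$ such that $q_j(ax)=\chi_j(a)q_j(x)$. It is a sum of weights of $\g_1$, so $\chi_j\in\Z\Sigma$. On $X_*(S)\otimes\R$, consider the affine functions and the polyhedron
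\[
\psi_j(\eta)=\val q_j(x)+\la\chi_j,\eta\ra,\qquad
\Pi=\{\eta\mid\val x_\alpha+\la\alpha,\eta\ra\ge0\ \text{for all }\alpha\}.
\]
Then $\sum a_j\psi_j=1$ identically. Estimating the monomials of $q_j$ gives $\psi_j\ge0$ on $\Pi$. The point $\eta_0=y/n$ lies in $\Pi$, and $\psi_j(\eta_0)=0$ for $j\ge2$.

The hyperplanes $\la\alpha,\cdot\ra=i$ ($\alpha\in\Sigma$, $i\in\Z$) cut the space into alcoves and their faces. The polyhedron $\Pi$ contains the closed face that has $\eta_0$ in its relative interior. The functions $\psi_j$ with $j\ge2$ are nonnegative on this face and vanish at $\eta_0$, so they vanish on all of it. Hence $\psi_1(\eta_1)=1/a_1$ at some vertex $\eta_1$ of an alcove.

There is a number $c$, equal to $1$ or to a coefficient $c_i$ of the highest root, such that $\la\Sigma,c\eta_1\ra\subset\Z$. For reduced $\Sigma$, this holds because the fundamental alcove has vertices $0$ and $\varpi_i^\vee/c_i$, where the $\varpi_i^\vee$ are the fundamental coweights. For $BC_n$, the vertices have coordinates in $\frac12\Z$, and we take $c=2$. In both cases $c/a_1=c\,\psi_1(\eta_1)$ is an integer.
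\end{proof}

\noindent\emph{Remark.}
The bound is sharp for every simple $\g$. For the grading by height modulo $\mathsf h$, the group $G_0$ is a maximal torus and the basic invariant is $x_0\prod_ix_i^{c_i}$.

\begin{cor}
Let $K$ again be arbitrary. Suppose $\g$ is a form of $\mathfrak{sl}_n$ and $\theta$ is inner. Then all components of $\N_1$ over $\bbk$ are good. Moreover, $\pi$ has a rational section over $K$ if and only if $\g_1(K)$ contains a nilpotent element whose $G_0$-orbit has codimension $r$.
\end{cor}

\begin{proof}
By Theorem~\ref{six}, there are no multiple divisors. The first assertion follows from Proposition~\ref{bad}(iii), and the second from Theorem~\ref{main} and Proposition~\ref{slice}(i).
\end{proof}

The same criterion holds for $m=2$, since all components are then good by \cite{KR}.

\begin{thebibliography}{RLYG}

\bibitem[BIS]{BIS} {\sc D.~Bejleri, G.~Inchiostro, M.~Satriano}. Root stack valuative criterion for good moduli spaces, arXiv:2507.08642.

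\bibitem[CS]{CS} {\sc J.H.~Conway, N.J.A.~Sloane}. ``Sphere packings, lattices and groups''. New York: Springer 1988.

\bibitem[GL]{GL} {\sc W.~de Graaf, H.V.~L\^e}. Semisimple elements and the little Weyl group of real semisimple $\Z_m$-graded Lie algebras, arXiv:2212.03775.

\bibitem[HL]{HL} {\sc T.~Hameister, S.~Leslie}. Relative Hitchin fibrations and endoscopy for unitary Friedberg--Jacquet varieties, arXiv:2610.30366.

\bibitem[KL]{KL} {\sc D.~Kazhdan, G.~Lusztig}. Fixed point varieties on affine flag manifolds, {\it Israel J. Math.} {\bf 62}(1988), 129--168.

\bibitem[Ke]{Ke} {\sc G.~Kempf}. Instability in invariant theory, {\it Ann. Math.} {\bf 108}(1978), 299--316.

\bibitem[Kn]{Kn} {\sc F.~Knop}. \"Uber die Glattheit von Quotientenabbildungen, {\it Manuscripta Math.} {\bf 56}(1986), 419--427.

\bibitem[Ko]{Ko} {\sc B.~Kostant}. Lie group representations on polynomial rings, {\it Amer. J. Math.} {\bf 85}(1963), 327--404.

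\bibitem[KR]{KR} {\sc B.~Kostant, S.~Rallis}. Orbits and representations associated with symmetric spaces, {\it Amer. J. Math.} {\bf 93}(1971), 753--809.

\bibitem[LR]{LR} {\sc J.~Laga, B.~Romano}. Families of curves in Vinberg representations, arXiv:2508.09607.

\bibitem[La]{La} {\sc S.~Langton}. Valuative criteria for families of vector bundles on algebraic varieties, {\it Ann. Math.} {\bf 101}(1975), 88--110.

\bibitem[L1]{L1} {\sc P.~Levy}. Vinberg's $\theta$-groups in positive characteristic and Kostant--Weierstrass slices, {\it Transform. Groups} {\bf 14}(2009), 417--461.

\bibitem[L2]{L2} {\sc P.~Levy}. KW-sections for exceptional type Vinberg's $\theta$-groups, arXiv:0805.2064.

\bibitem[Mo]{Mo} {\sc G.D.~Mostow}. Fully reducible subgroups of algebraic groups, {\it Amer. J. Math.} {\bf 78}(1956), 200--221.

\bibitem[MP]{MP} {\sc A.~Moy, G.~Prasad}. Unrefined minimal $K$-types for $p$-adic groups, {\it Invent. Math.} {\bf 116}(1994), 393--408.

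\bibitem[Pa1]{Pa1} {\sc D.~Panyushev}. Regular elements in spaces of linear representations II, {\it Math. USSR-Izv.} {\bf 27}(1986), 279--284.

\bibitem[Pa2]{Pa2} {\sc D.~Panyushev}. On invariant theory of $\theta$-groups, {\it J. Algebra} {\bf 283}(2005), 655--670.

\bibitem[Po]{Po} {\sc V.L.~Popov}. Representations with a free module of covariants, {\it Funct. Anal. Appl.} {\bf 10}(1976), 242--245.

\bibitem[RLYG]{RLYG} {\sc M.~Reeder, P.~Levy, J.-K.~Yu, B.H.~Gross}. Gradings of positive rank on simple Lie algebras, {\it Transform. Groups} {\bf 17}(2012), 1123--1190.

\bibitem[Sch]{Sch} {\sc C.~Scheiderer}. Hasse principles and approximation theorems for homogeneous spaces over fields of virtual cohomological dimension one, {\it Invent. Math.} {\bf 125}(1996), 307--365.

\bibitem[Sp]{Sp} {\sc T.A.~Springer}. Regular elements of finite reflection groups, {\it Invent. Math.} {\bf 25}(1974), 159--198.

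\bibitem[Th]{Th} {\sc J.A.~Thorne}. Vinberg's representations and arithmetic invariant theory, {\it Algebra Number Theory} {\bf 7}(2013), 2331--2368.

\bibitem[Vi]{Vi} {\sc E.B.~Vinberg}. The Weyl group of a graded Lie algebra, {\it Math. USSR-Izv.} {\bf 10}(1976), 463--495.

\bibitem[Xu]{Xu} {\sc T.~Xue}. Cuspidal character sheaves on graded exceptional Lie algebras: stable gradings, arXiv:2605.21039.

\end{thebibliography}
\end{document}
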